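\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dv}{\operatorname{div}}

\title{Regular Bipartite Matching and Flow Rounding\\ in Nearly Logarithmic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parallel time needed to find a perfect matching in a regular bipartite graph and, more generally, to round a fractional flow to an integral one. The classical method, going back to [Lev, Pippenger and Valiant 1981] and [Cohen 1995], computes logarithmically many Euler tours in succession and takes $O(\log^2 n)$ time. We determine the time complexity of both problems on a CRCW PRAM with polynomially many processors, up to a power of $\log\log n$.

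\noindent\textbf{Deterministic rounding.}
Every fractional flow can be rounded deterministically in time $O(\log n\,(\log\log n)^2)$. The same time suffices to find a perfect matching in a regular bipartite graph of any degree. A reduction from parity shows that $\Omega(\log n/\log\log n)$ time is necessary.

\noindent\textbf{Randomised rounding.}
In the same time, one can sample an integral flow whose expectation agrees with the fractional flow up to any inverse polynomial.

\noindent\textbf{Short cycles.}
Our main tool is a nearly optimal fractional packing of cycles of length $O(\log n)$ that can be computed in $O(\log\log n)$ time. It comes from erasing the loops of a random closed walk.
\end{abstract}

\section{Introduction}

K\H{o}nig's theorem that every regular bipartite graph has a perfect matching is among the oldest results of graph theory. Finding such a matching is a basic step in edge colouring, in timetabling, and in setting the switches of a permutation network. The sequential problem is well understood: it can be solved in linear time \cite{COS01}, and in sublinear time with randomisation \cite{GKK13}.

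The theorem is an instance of the integrality of network flows. In a $d$-regular bipartite graph, the value $1/d$ on every edge is a fractional perfect matching, and all that remains is to round it. The same task appears at the end of many continuous algorithms for flows and assignments.

\smallskip\noindent\textbf{Flow Rounding.}
The input is a directed multigraph $G=(V,E)$ with a \emph{fractional flow} $x\in\mathbb Q^E$, by which we mean that the net outflow at every vertex is an integer. A \emph{rounding} of $x$ is a vector $y$ with the same net outflow at every vertex and with $y_e\in\{\lfloor x_e\rfloor,\lceil x_e\rceil\}$ for every edge. An $s$--$t$ flow is brought into this form by adding an edge from $t$ to $s$. Throughout, $n$ is the length of the input.

\smallskip\noindent\textbf{The Parallel Model.}
We measure time on a concurrent-read concurrent-write (CRCW) PRAM with polynomially many processors. Up to constant factors, this is the depth of polynomial-size circuits of unbounded fan-in \cite{SV84}.

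There are two established routes to a fast parallel algorithm. The first is Euler splitting \cite{Gab76}: taking alternate edges of an Euler tour halves an even degree. Lev, Pippenger and Valiant \cite{LPV81} used it to obtain time $O(\log n\log d)$ when $d$ is a power of two, and $O(\log^3 n)$ for every $d$. Cohen \cite{Coh95} rounds an arbitrary flow by removing one binary digit at a time, with one Euler splitting per digit. This takes $O(\log^2 n)$ time.\footnote{Cohen's algorithm is quoted in \cite{KP15} with a logarithmic parallel running time. This counts its scaling phases. Each phase orients an Eulerian subgraph, which takes $O(\log n)$ time by pointer jumping and needs $\Omega(\log n/\log\log n)$ time by the argument of Section~\ref{sec:lb}.} Sharan and Wigderson \cite{SW96} obtained the same time for cubic bipartite graphs by a different method.

The second route ignores the fractional solution and calls a general matching algorithm. The algorithm of \cite{MVV87} is in randomised $\mathsf{NC}^2$, and the generic simulation of \cite{CSV84} runs it in $O(\log^2 n/\log\log n)$ time. The recent deterministic $\mathsf{NC}$ algorithms for bipartite matching \cite{CGGRT26,KS26} rest on matrix rank, for which we know of no faster method.

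To our knowledge, no algorithm with time $O(\log^{2-\varepsilon}n)$ has been published for either problem, while the lower bound is only $\Omega(\log n/\log\log n)$. We show that the lower bound is essentially the truth.

\subsection{Our results}

\paragraph*{Deterministic rounding.}
Our main result is that a complete rounding costs hardly more than one Euler splitting.

\begin{theorem}[Flow rounding]\label{thm:main}
A rounding of any fractional flow can be computed deterministically in $O(\log n\,(\log\log n)^2)$ time on a CRCW PRAM with $n^{O(1)}$ processors.
\end{theorem}

\begin{theorem}[Regular bipartite graphs]\label{thm:matching}
Consider finding a perfect matching in a regular bipartite multigraph of positive degree on a CRCW PRAM with $n^{O(1)}$ processors. Then
\begin{itemize}
\item a deterministic algorithm solves the problem in $O(\log n\,(\log\log n)^2)$ time, for every degree;
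\item every algorithm that succeeds with probability at least $2/3$ needs $\Omega(\log n/\log\log n)$ time, already for degree two.
\end{itemize}
\end{theorem}

The lower bound is a routine consequence of the parity lower bound of \cite{BH89}; the contribution is the upper bound. That bound also applies to factors of regular graphs and to rounding a matrix together with its row and column sums (Section~\ref{sec:cor}).

\paragraph*{Randomised rounding.}
In lotteries and in approximation algorithms, one wants a random rounding that preserves every edge value in expectation \cite{GKPS06,KP15}.

\begin{theorem}[Preserving marginals]\label{thm:random}
For every fixed $a>0$, a randomised CRCW PRAM with $n^{O(1)}$ processors runs in $O(\log n\,(\log\log n)^2)$ time, always outputs a rounding $y$ of $x$, and satisfies $|\E y_e-x_e|\le n^{-a}$ for every edge $e$.
\end{theorem}

Table~\ref{tab:results} summarises the bounds. Our results concern time alone. The number of processors is a polynomial of large degree, whereas Euler splitting needs only linearly many.

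\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{@{}p{0.24\textwidth}Xp{0.25\textwidth}@{}}
\toprule
\textbf{Problem}&\textbf{Previous bounds}&\textbf{This work}\\
\midrule
Perfect matching, $d$-regular bipartite
&$O(\log n\log d)$ for $d$ a power of two \cite{LPV81}\newline
$O(\log^2 n)$ for every $d$ \cite{Coh95}\newline
$O(\log^2 n/\log\log n)$, randomised \cite{MVV87,CSV84}
&$O(\log n\,(\log\log n)^2)$,\newline deterministic\\
\midrule
Flow rounding
&$O(\log^2 n)$ \cite{Coh95}\newline
$O(\log^2 n/\log\log n)$, randomised \cite{MVV87,CSV84}
&$O(\log n\,(\log\log n)^2)$,\newline deterministic\\
\bottomrule
\end{tabularx}
\caption{CRCW time with polynomially many processors. Both problems require $\Omega(\log n/\log\log n)$ time.}
\label{tab:results}
\end{table}

\subsection{Related Work}

Pushing flow around a cycle in a random direction is the basic operation of dependent rounding \cite{GKPS06,KP15}. Rounding by many small steps of mean zero is familiar from algorithmic discrepancy \cite{Ban10,LM15}.

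Short cycle decompositions were introduced for graph sparsification in \cite{CGP18} and made faster in \cite{LSY19}. Parter and Yogev \cite{PY19} construct cycle covers of low congestion. We borrow from them the device of grouping non-tree edges along a traversal of a tree. Closest in spirit is the distributed algorithm of de Vos et al.\ \cite{dV26}, which rounds along many short cycles at once and contracts long paths. Their setting is the CONGEST model, where they obtain polynomial round bounds. We need to find the cycles in far less time than it takes to walk around one.

Loop erasure is due to Lawler \cite{Law80}, and the erased cycles are central to Wilson's algorithm \cite{Wil96}. Our constant-time forest tables follow Patnaik and Immerman \cite{PI97}. The derandomisation searches a small sample space, as in \cite{Lub86,ABI86}.

\subsection{Organisation}

Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:prelims} collects notation and tools. Section~\ref{sec:cycles} constructs a random circulation from short cycles. Section~\ref{sec:rounding} uses it to prove all the upper bounds. The lower bound is in Section~\ref{sec:lb}.

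\section{Technical overview}\label{sec:overview}

Euler splitting is slow because it must orient cycles that may be very long. Our algorithm has $O(\log n\log\log n)$ phases, but each takes only $O(\log\log n)$ time. This is too little even to compute a parity, let alone connected components.

\subsection{A concave potential}

Assume that all edge values lie in $[0,1]$, and call the distance of a value from $\{0,1\}$ its \emph{slack}. We maintain the flow together with a forest $F$. Flow conservation determines the values on $F$ from the other values. It is therefore enough to make
\[
\Psi=\sum_{e\notin F}\sqrt{\text{slack of }e}
\]
polynomially small. As the square root is strictly concave, adding a random circulation of mean zero decreases $\Psi$ in expectation. If a typical edge outside $F$ receives variance $\sigma^2$ times its squared slack, then $\Psi$ loses an $\Omega(\sigma^2)$ fraction. No edge has to become integral, and the forest edges may move in any feasible way.

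\subsection{Short cycles from a closed walk}

Consider first edges of equal slack in a graph of bounded degree. Take a stationary random walk of $t=O(\log n)$ steps, and return to its start by a second walk conditioned to do so. By reversibility, each step of this closed walk uses a uniformly random edge. Erasing its loops therefore gives cycles that overload no edge.

The danger is that most of the walk disappears through backtracking, as it does on a tree. An unconditioned step from $v$ backtracks with probability at most $1/\deg(v)$. Forcing the walk to close costs only $O(\log n)$ bits of entropy, which cannot change the frequency of backtracks by much. Hence, if the average degree is large enough, a constant fraction of the walk consists of true cycles.

We sample these cycles so that every edge lies on at most $B$ of them, and give them random signs. Since a cycle has only $O(\log n)$ edges, $B=O(\log\log n)$ is enough to make overloads rare. Dividing by $B$ gives $\sigma^2=\Omega(1/B)$.

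\subsection{Maintaining the forest}

We treat each scale of slack separately. At a given scale, the forest edges of comparable or larger slack form trees through which flow can be routed. We contract pieces of these trees to obtain a graph in which most degrees lie between $4$ and $14$. A short cycle of this graph may be a long cycle of $G$, but its long stretches lie in $F$, whose paths we have stored.

The average degree can be too small only if many trees are joined by edges of the current scale. In that case, one round of Bor\r{u}vka's algorithm moves many such edges into $F$, in exchange for edges of much smaller slack. This also decreases $\Psi$. Finally, a phase uses only $O(\log n)$ random bits, so we can try all its outcomes and keep a nearly best one.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Notation.}
We assume that $n$ is sufficiently large and that $|V|,|E|\le n$. Graphs may have loops and parallel edges. Each edge has two \emph{ends}, its tail and its head, and $\deg(v)$ is the number of ends at $v$. Walks, cycles and forests ignore directions. A loop is a cycle, and so is a pair of distinct parallel edges.

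For $x\in\mathbb R^E$, let $\dv x(v)$ be the outflow minus the inflow at $v$, and put $\dv x(S)=\sum_{v\in S}\dv x(v)$. A \emph{circulation} is a vector with $\dv x=0$. Sending one unit around a cycle $C$ gives a circulation $\chi_C\in\{0,\pm1\}^E$.

\paragraph*{The CRCW Model.}
All time bounds allow $n^{O(1)}$ processors, and a word has $O(\log n)$ bits. The AND and OR of polynomially many bits, and the minimum of polynomially many words, take constant time. Consequently, so does tabulating a relation that is defined from stored tables by a fixed formula with quantifiers over vertices and edges.

Integer arithmetic on words, including square roots, takes constant time by table lookup. The same holds for arithmetic in $\mathbb F_{2^k}$ with $k=O(\log n)$. The tables are built once, in $O(\log n)$ time. Division, iterated addition and iterated multiplication of integers with $n^{O(1)}$ bits take $O(\log n)$ time \cite{HAB02}. We use these only outside the main loop.

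\begin{proposition}[Approximate summation \cite{GZ95}]\label{prop:sum}
Given $n^{O(1)}$ nonnegative integers of $O(\log n)$ bits with sum $S$, a number in $[S,(1+1/\log n)S]$ can be computed deterministically in $O(\log\log n)$ time.
\end{proposition}

\begin{proposition}[Symmetry breaking \cite{GPS88}]\label{prop:mis}
A maximal independent set in a graph of bounded degree on $O(n)$ vertices can be computed deterministically in $O(\log^* n)$ time.
\end{proposition}

\paragraph*{Probabilistic Tools.}
The values of a uniformly random polynomial of degree less than $r$ over $\mathbb F_{2^k}$ are uniform and $r$-wise independent. Thus $rk$ random bits give $2^k$ events that are $r$-wise independent, with any prescribed probabilities that are multiples of $2^{-k}$. Each event is evaluated in $O(r)$ time. We also use Hoeffding's lemma: if $Y\in\{0,1\}$ has mean $p$, then $\E\exp(\theta(Y-p))\le\exp(\theta^2/8)$.

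\section{A Random Circulation on Short Cycles}\label{sec:cycles}

This section constructs the random step of the algorithm. For the rest of the paper, set
\[
t:=16\lceil\ln(2n)\rceil,
\]
and let $B$ be the least power of two with $2^B\ge4t$. Thus $B=\Theta(\log\log n)$.

\begin{theorem}[Random circulation]\label{thm:circ}
Let $H$ be a directed multigraph with $m\le n$ edges and all degrees between $1$ and $14$. Let $h$ be the number of its vertices that meet an edge other than a loop. Using $O(\log n)$ random bits and $O(\log\log n)$ time, one can compute an integral circulation $g$ on $H$ such that
\[
|g(e)|\le B\ \text{ for every }e,\qquad
\E g=0,\qquad
\E\sum_e g(e)^2\ge\frac B{200}\Bigl(\frac{3m}4-h\Bigr).
\]
\end{theorem}

We may assume $m\ge1$. Section~\ref{sec:walk} defines a distribution on closed walks, and Section~\ref{sec:packing} turns it into a fractional packing of cycles. Section~\ref{sec:sample} samples from this packing.

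\subsection{The Closed-Walk Distribution}\label{sec:walk}

A step of the random walk on $H$ chooses a uniformly random end at the current vertex and moves to the other end of that edge. Let $P$ be the transition matrix and $\pi(v)=\deg(v)/(2m)$. The walk is reversible, so
\begin{equation}\label{eq:rev}
\pi(u)P^t(u,v)=\pi(v)P^t(v,u).
\end{equation}
A walk $W$ records the chosen ends as well as the visited vertices $X_0,X_1,\ldots$. Let $\nu$ be the law of a walk of $2t$ steps with $X_0\sim\pi$.

\begin{definition}[The distribution $\rho$]
Draw $X_0\sim\pi$ and walk for $t$ steps. From $X_t$, walk for $t$ more steps, conditioned on ending at $X_0$. Let $\rho$ be the law of the resulting closed walk.
\end{definition}

The conditioning has positive probability by~\eqref{eq:rev}. For every closed walk $W$ of $2t$ steps,
\begin{equation}\label{eq:density}
\nu(W)=\rho(W)\,P^t(X_t,X_0).
\end{equation}

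\paragraph*{Loop erasure.}
For any walk, we define simple paths $\Pi_i$ from $X_0$ to $X_i$, starting with the trivial path $\Pi_0$. If $X_i$ is not on $\Pi_{i-1}$, append step $i$ to obtain $\Pi_i$. Otherwise, let $\Pi_i$ be the initial part of $\Pi_{i-1}$ up to $X_i$, and say that step $i$ and the rest of $\Pi_{i-1}$ are \emph{erased}.

Step $i$ is a \emph{backtrack} if it uses the last edge of $\Pi_{i-1}$. A backtrack erases exactly two steps. In every other erasure, the erased steps form a cycle, which we denote by $C(W,i)$. If $W$ is closed, then $\Pi_{2t}$ is trivial, and every step is erased exactly once. Writing $Z$ for the number of backtracks, we obtain
\begin{equation}\label{eq:length}
\sum_i|C(W,i)|=2t-2Z,
\end{equation}
where the sum is over the steps that erase a cycle.

\subsection{Helper Lemmas}\label{sec:packing}

\begin{lemma}\label{lem:stationary}
Under $\rho$, every $X_i$ has law $\pi$ and every step uses a uniformly random edge. Conditional on $X_t$, the vertex $X_0$ has law $P^t(X_t,\cdot)$.
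\end{lemma}

\begin{proof}
The first half is a stationary walk, and~\eqref{eq:rev} gives the last assertion. Hence the second half starts from $\pi$, has its endpoint drawn from $P^t(X_t,\cdot)$, and is a random walk conditioned on that endpoint. So it is a stationary walk too. Each step of a stationary walk chooses each of the $2m$ ends with probability $1/(2m)$.
\end{proof}

\paragraph*{Closing the walk creates few backtracks.}
We compare $Z$ with the sum of the conditional backtracking probabilities of the unconditioned walk.

\begin{lemma}\label{lem:backtrack}
$\E_\rho Z\le th/m+t/4$.
\end{lemma}

\begin{proof}
Let $p_i$ be the probability under $\nu$ that step $i$ is a backtrack, given the walk before that step. Put $A=\sum_{i=1}^{2t}p_i$. This is a function of the walk, so it is also defined under $\rho$.

The path $\Pi_{i-1}$ contains no loop, and at most one end at $X_{i-1}$ belongs to its last edge. Therefore $p_i\le1/\deg(X_{i-1})$, and $p_i=0$ unless $X_{i-1}$ is one of the vertices counted by $h$. Lemma~\ref{lem:stationary} gives
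\begin{equation}\label{eq:A}
\E_\rho A\le2t\cdot\frac h{2m}=\frac{th}m.
\end{equation}

Applying Hoeffding's lemma with $\theta=1/2$ to each of the $2t$ steps in turn gives $\E_\nu\exp((Z-A)/2)\le\exp(t/16)$. Keep only the closed walks in this expectation and use~\eqref{eq:density}:
\[
\E_\rho\Bigl[\exp\bigl((Z-A)/2\bigr)\,P^t(X_t,X_0)\Bigr]\le\exp(t/16).
\]
By Jensen's inequality,
\[
\frac12\,\E_\rho[Z-A]\le\frac t{16}+\E_\rho\ln\frac1{P^t(X_t,X_0)}.
\]
By Lemma~\ref{lem:stationary}, the last term is the conditional entropy of $X_0$ given $X_t$. As $H$ has at most $2n$ vertices, it is at most $\ln(2n)\le t/16$. Thus $\E_\rho[Z-A]\le t/4$, and~\eqref{eq:A} completes the proof.
\end{proof}

\paragraph*{The fractional packing.}
Let $\mathcal A$ be the set of pairs $a=(W,i)$ such that $W$ is a closed walk of $2t$ steps and step $i$ erases a cycle. Set
\[
C_a:=C(W,i),\qquad\lambda_a:=\frac m{2t}\,\rho(W).
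\]
Every $C_a$ has at most $2t$ edges.

\begin{lemma}\label{lem:packing}
For every edge $e$ we have $\sum_{a:\,e\in C_a}\lambda_a\le1$. Moreover, $\sum_a\lambda_a|C_a|\ge3m/4-h$.
\end{lemma}

\begin{proof}
The number of erased cycles of $W$ that contain $e$ is at most the number of steps along $e$. Its expectation is at most $2t/m$ by Lemma~\ref{lem:stationary}, which proves the first bound. By~\eqref{eq:length} and Lemma~\ref{lem:backtrack},
\[
\sum_a\lambda_a|C_a|=\frac m{2t}\,(2t-2\E_\rho Z)\ge m-h-\frac m4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compute}
The set $\mathcal A$ has size $n^{O(1)}$. In $O(\log\log n)$ time, one can compute every $C_a$ together with a power of two $\tilde\lambda_a\in[\lambda_a/4,\lambda_a]$. These numbers are at least $n^{-O(1)}$.
\end{lemma}

\begin{proof}
Number the ends at each vertex. A walk of at most $2t$ steps is then described by its start and a string over $\{1,\ldots,14\}$, which is $O(\log n)$ bits in all. We tabulate the endpoints of all such walks in $O(\log t)$ rounds, doubling the permitted length in each round. This gives every vertex of every walk.

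Fix $W$ and $i$. For $0\le k\le i$, put
\[
\operatorname{next}(k):=1+\max\{k'\le i:X_{k'}=X_k\}.
\]
By induction on $i$, the path $\Pi_i$ leaves each of its non-final vertices by the step that follows the last visit to that vertex. Its steps are therefore those of $\operatorname{next}(0),\operatorname{next}(\operatorname{next}(0)),\ldots$ that are at most $i$. Pointer jumping finds them in $O(\log t)$ time, for all $W$ and $i$ at once. This determines $\mathcal A$ and the cycles.

The probability $\nu(W)$ is the reciprocal of an integer with $O(\log n)$ bits, found by $O(\log t)$ rounds of multiplication. The number $(14!)^tP^t(u,v)$ is a sum of polynomially many integers with $O(\log n)$ bits, one for each walk from $u$ to $v$. Proposition~\ref{prop:sum} overestimates it by a factor of at most two. Substituting in~\eqref{eq:density} gives a number in $[\lambda_a/2,\lambda_a]$, which we round down to a power of two. Finally, $\rho(W)\ge\nu(W)\ge n^{-O(1)}$.
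\end{proof}

\subsection{Proof of Theorem~\ref{thm:circ}}\label{sec:sample}

We sample in two stages in order to use few random bits. Let $L$ be the power of two in $[16t,32t)$. A \emph{candidate} is a pair $(a,q)$ with $a\in\mathcal A$ and \emph{label} $q\in\{1,\ldots,L^3\}$. Its edges are those of $C_a$. The following steps use independent seeds.

\begin{enumerate}
\item Mark each candidate $(a,q)$ with probability $\tilde\lambda_a/L^2$, three-wise independently. Discard the unmarked candidates.
\item Call an edge \emph{crowded} if it lies on more than $2L$ marked candidates, or on two marked candidates with the same label. Discard every candidate that has a crowded edge.
\item Select each label with probability $p:=B/(16L)$, $(B+1)$-wise independently. Discard every candidate whose label is not selected.
\item Find the edges that lie on more than $B$ remaining candidates. Discard every candidate that has such an edge.
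\item Give the candidates pairwise independent uniform signs $\xi_{a,q}\in\{\pm1\}$. Output $g=\sum\xi_{a,q}\chi_{C_a}$, summed over the surviving candidates.
\end{enumerate}

The output is an integral circulation, and $|g(e)|\le B$ by Step 4. The choice of signs gives $\E g=0$ and
\begin{equation}\label{eq:variance}
\E\sum_eg(e)^2=\sum_{(a,q)}|C_a|\cdot\Pr[(a,q)\text{ survives}].
\end{equation}

\paragraph*{Surviving the first stage.}
Condition on $(a,q)$ being marked. The other marks remain pairwise independent, with unchanged probabilities. Fix $e\in C_a$. By Lemma~\ref{lem:packing}, for each label, the expected number of other marked candidates through $e$ with that label is at most $L^{-2}$.

Their total number over all labels thus has mean and variance at most $L$. By Chebyshev's inequality, it reaches $2L$ with probability at most $1/L$. The expected number of pairs of marked candidates through $e$ with equal labels is at most
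\[
L^{-2}+\tfrac12L^3\cdot L^{-4}\le1/L,
\]
where the first term counts the pairs that include $(a,q)$. So $e$ is crowded with probability at most $2/L$. A union bound over $C_a$ shows that Step 2 discards $(a,q)$ with probability at most $4t/L\le1/4$.

\paragraph*{Surviving the second stage.}
Fix an outcome of Steps 1 and 2 in which $(a,q)$ remains, and condition on $q$ being selected. At most $2L$ candidates remain through an edge $e\in C_a$ after Step 2, and their labels are distinct. The probability that at least $B$ of them other than $(a,q)$ pass Step 3 is at most
\[
\binom{2L}Bp^B\le\Bigl(\frac{6Lp}B\Bigr)^B=\Bigl(\frac38\Bigr)^B\le\frac1{4t}.
\]
So Step 4 discards $(a,q)$ with probability at most $1/2$.

\paragraph*{Completing the proof.}
For every $a$, we have shown that
\[
\sum_q\Pr[(a,q)\text{ survives}]
\ge L^3\cdot\frac{\tilde\lambda_a}{L^2}\cdot\frac34\cdot\frac B{16L}\cdot\frac12
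=\frac{3B\tilde\lambda_a}{128}\ge\frac{B\lambda_a}{200}.
\]
Together with~\eqref{eq:variance} and Lemma~\ref{lem:packing}, this gives the bound on the second moment.

Steps 1 and 5 use $O(\log n)$ random bits and constant evaluation time. Step 3 uses $O(B\log L)=O((\log\log n)^2)$ bits and $O(B)$ time. A repeated label on an edge is detected in constant time. When no label is repeated, each count or sum at that edge has one term per label, and takes $O(\log L)$ time. With Lemma~\ref{lem:compute}, the total time is $O(\log\log n)$.\qed

\section{A Nearly Logarithmic Upper Bound}\label{sec:rounding}

We now prove Theorems~\ref{thm:main} and~\ref{thm:random}. Section~\ref{sec:alg} describes one phase of the algorithm. We bound its progress in Section~\ref{sec:progress} and its running time in Section~\ref{sec:impl}. The proofs are completed in Section~\ref{sec:finish}.

\subsection{The Algorithm}\label{sec:alg}

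Fix a constant $c\ge2$, and set $\delta:=n^{-c}$ and $J:=\lceil(c+1)\log_2n\rceil$. Then $n2^{-J}\le\delta$. The vector $\beta:=\dv(x-\lfloor x\rfloor)$ is integral.

A \emph{state} consists of a vector $z\in[0,1]^E$ and a forest $F\subseteq E$. Initially $F$ is empty, and $z_e$ is $x_e-\lfloor x_e\rfloor$ rounded down to a multiple of $4^{-J}$. We only ever add circulations to $z$, so throughout the algorithm
\begin{equation}\label{eq:div}
|\dv z(S)-\beta(S)|\le n4^{-J}\le\delta^2\qquad\text{for all }S\subseteq V.
\end{equation}

The \emph{slack} of $e$ is $s_e:=\min\{z_e,1-z_e\}$. Its \emph{level} $\ell(e)$ is the integer $j\ge1$ with $4^{-j}<s_e\le4^{1-j}$, or $\infty$ if $s_e=0$. The potential of the state is
\[
\Psi:=\sum_{e\notin F}\sqrt{s_e}.
\]
For $1\le j\le J$, define
\[
E_j:=\{e\notin F:\ell(e)=j\},\qquad F_j:=\{e\in F:\ell(e)\le j+4\}.
\]
A \emph{$j$-tree} is a component of $(V,F_j)$, possibly a single vertex. It is \emph{open} if some edge of $E_j$ has exactly one end in it. Let $\tau_j$ be the number of open $j$-trees, and put
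\[
\Lambda:=\sum_{j=1}^J2^{-j}|E_j|,\qquad\Gamma:=\sum_{j=1}^J2^{-j}\tau_j.
\]
Root each component of $(V,F)$ at its least vertex, and order the children of every vertex by their indices. The \emph{top} of a $j$-tree is its vertex nearest to the root.

A \emph{phase} tosses a fair coin and performs one of the following two steps.

\paragraph*{The exchange step.}
This step changes only $F$.
\begin{enumerate}
\item For every $j\le J$ and every open $j$-tree, delete from $F$ the edge from the top of that tree to its parent, if there is one. All deletions are simultaneous. Call the result $F^-$.
\item Every component $K$ of $(V,F^-)$ that is left by some edge of $G$ chooses such an edge $e_K$ of largest slack.
\item Give the components pairwise independent uniform bits. Add $e_K$ to $F^-$ if $K$ has bit $0$ and the component at the other end of $e_K$ has bit $1$.
\end{enumerate}
A component with bit $0$ meets at most one added edge. Hence the added edges form disjoint stars on the components, and the result is a forest.

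\paragraph*{The push step.}
This step changes only $z$. Its first three parts are carried out for all $j\le J$ in parallel.
\begin{enumerate}
\item For each $j$-tree, list the ends of edges of $E_j$ that lie in it. Order them by the preorder of their vertices in $F$, breaking ties by index. Cut every nonempty list into consecutive \emph{groups} of at most $14$ ends, so that a group has fewer than $4$ ends only if it is a whole list.
\item Let $H_j$ be the multigraph whose vertices are the groups and whose edges are $E_j$, each end being attached to its group. Apply Theorem~\ref{thm:circ} to obtain a circulation $g_j$ on $H_j$. The same random bits are used for every $j$.
\item Extend $g_j$ to a circulation $\hat g_j$ on $G$ supported on $E_j\cup F_j$, as in Lemma~\ref{lem:lift}.
\item With $\eta:=2^{-14}$, replace $z$ by
\[
z+\frac\eta B\sum_{j=1}^J4^{-j}\hat g_j.
\]
\end{enumerate}

\subsection{Helper Lemmas}\label{sec:progress}

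Fix the current state, and let $\Psi'$ be the potential after the step under consideration.

\paragraph*{Open trees give progress by exchange.}

\begin{lemma}\label{lem:exchange}
The exchange step satisfies $\E\Psi'\le\Psi-\Gamma/16$.
\end{lemma}

\begin{proof}
The edge deleted for an open $j$-tree lies in $F\setminus F_j$. Its level is at least $j+5$, so the square root of its slack is at most $2^{-j}/16$. The deletions therefore increase the potential by at most $\Gamma/16$.

Fix $j$. We claim that vertices $u,v$ in distinct open $j$-trees are disconnected in $F^-$. If they are connected in $F$, their lowest common ancestor lies outside at least one of the two $j$-trees, say that of $u$. The path from $u$ up to this ancestor then contains the parent edge of the top of that $j$-tree. This edge has been deleted, which proves the claim.

For each open $j$-tree, choose an edge $uv\in E_j$ with $u$ inside and $v$ outside. The $j$-tree of $v$ is open as well. By the claim, $uv$ leaves the component of $u$ in $F^-$, and different open $j$-trees give different components. So at least $\tau_j$ components $K$ have $\ell(e_K)\le j$. It follows that
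\[
\sum_K\sqrt{s_{e_K}}\ \ge\ \sum_K2^{-\ell(e_K)}
\ =\ \frac12\sum_K\sum_{j\ge\ell(e_K)}2^{-j}\ \ge\ \frac\Gamma2.
\]
Each $K$ adds $e_K$ with probability $1/4$, and no edge is added by two components. The additions thus decrease the potential by at least $\Gamma/8$ in expectation.
\end{proof}

\paragraph*{Routing through the forest.}

\begin{lemma}\label{lem:lift}
The circulation $g_j$ extends to an integral circulation $\hat g_j$ on $G$ that is supported on $E_j\cup F_j$. For $f\in F_j$, the value $\hat g_j(f)$ is a signed sum of at most $26$ values of $g_j$. In particular, $|\hat g_j(f)|\le26B$.
\end{lemma}

\begin{proof}
Give the tail of $e\in E_j$ the charge $g_j(e)$, and its head the charge $-g_j(e)$. Every group has total charge zero, and hence so does every $j$-tree.

For $f\in F_j$, let $S_f$ be the part of its $j$-tree below $f$. The only edge of $F_j$ leaving $S_f$ is $f$. Define $\hat g_j(f)$ so that the flow along $f$ into $S_f$ equals the total charge in $S_f$. The net outflow is then zero for every $S_f$ and every $j$-tree. Subtracting the subtrees of the children of a vertex from its own subtree shows that the net outflow is zero at every vertex.

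The ends in $S_f$ form an interval of the list, because the list is in preorder. Groups contained in this interval contribute nothing. At most two other groups meet it, each in at most $13$ ends.
\end{proof}

\paragraph*{The remaining edges give progress by pushing.}
Put $\gamma:=\eta^2/(19200B)$.

\begin{lemma}\label{lem:push}
The push step changes each $z_e$ by a random amount $\Delta_e$ with $|\Delta_e|\le s_e$ and $\E\Delta_e=0$. Moreover,
\[
\E\Psi'\le\Psi-\gamma\,(\Lambda/4-\Gamma).
\]
\end{lemma}

\begin{proof}
The extension is linear in $g_j$, so $\E\Delta_e=0$. For $e\in E_j$, we have $\Delta_e=\eta4^{-j}g_j(e)/B$, and so $|\Delta_e|\le4^{-j}<s_e$. A forest edge $f$ of finite level $\ell$ belongs to $F_j$ only when $j\ge\ell-4$. By Lemma~\ref{lem:lift},
\[
|\Delta_f|\le26\eta\sum_{j\ge\ell-4}4^{-j}=26\eta\cdot\frac43\cdot256\cdot4^{-\ell}<4^{-\ell}<s_f.
\]
No other edge changes.

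Next we bound the parameter $h$ of $H_j$. At most $|E_j|/2$ groups have four or more ends. A smaller group is the whole list of its $j$-tree. If it meets an edge of $H_j$ other than a loop, then that $j$-tree is open. So $h\le|E_j|/2+\tau_j$, and Theorem~\ref{thm:circ} gives
\begin{equation}\label{eq:second}
\E\sum_{e\in E_j}g_j(e)^2\ge\frac B{200}\Bigl(\frac{|E_j|}4-\tau_j\Bigr).
\end{equation}

For $|u|\le1$,
\[
1+\frac u2-\sqrt{1+u}=\frac{u^2}{2(1+\sqrt{1+u})^2}\ge\frac{u^2}{12}.
\]
Let $e\in E_j$. Its new slack $s'_e$ is at most $s_e+\Delta_e$ if $z_e\le1/2$, and at most $s_e-\Delta_e$ otherwise. Take $u=\pm\Delta_e/s_e$ accordingly. Since $s_e^{3/2}\le8^{1-j}$,
\[
\E\sqrt{s'_e}\le\sqrt{s_e}-\frac{\E\Delta_e^2}{12s_e^{3/2}}
\le\sqrt{s_e}-\frac{\eta^2\,2^{-j}}{96B^2}\,\E g_j(e)^2.
\]
Sum over $e\in E_j$ and $j\le J$, and apply~\eqref{eq:second}. This uses no independence between levels.
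\end{proof}

\begin{lemma}\label{lem:phase}
With $\kappa:=\gamma/16=\Theta(1/\log\log n)$, a phase satisfies $\E\Psi'\le(1-\kappa)\Psi+\kappa\delta$.
\end{lemma}

\begin{proof}
As $\gamma\le1/16$, Lemmas~\ref{lem:exchange} and~\ref{lem:push} give
\[
\Psi-\E\Psi'\ge\frac12\Bigl(\frac\Gamma{16}+\frac{\gamma\Lambda}4-\gamma\Gamma\Bigr)\ge\frac{\gamma\Lambda}8.
\]
An edge of $E_j$ contributes at most $2^{1-j}$ to $\Psi$, and an edge of level greater than $J$ contributes at most $2^{-J}$. So $\Psi\le2\Lambda+\delta$, and the lemma follows.
\end{proof}

\paragraph*{A small potential suffices.}

\begin{lemma}\label{lem:end}
In every state reached by the algorithm, $s_e\le\Psi^2+\delta^2$ for all $e\in E$. If $\Psi\le1/n$ and $\bar z$ is obtained by rounding each coordinate of $z$ to the nearest integer, then $\lfloor x\rfloor+\bar z$ is a rounding of $x$.
\end{lemma}

\begin{proof}
The slacks of the edges outside $F$ sum to at most $\Psi^2$. For $f\in F$, let $S$ be the component of $F\setminus\{f\}$ that contains the tail of $f$. Then $\dv z(S)$ equals $z_f$ plus a signed sum of values of edges outside $F$. By~\eqref{eq:div}, $z_f$ is within $\Psi^2+\delta^2$ of an integer. This proves the first assertion.

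If $\Psi\le1/n$, then $|\dv\bar z(v)-\beta(v)|\le n(n^{-2}+\delta^2)+\delta^2<1$ for every vertex $v$. Both numbers are integers, so they are equal. If $x_e$ is an integer, then $z_e$ starts at zero and never moves, by Lemma~\ref{lem:push}.
\end{proof}

\subsection{Implementing a Phase}\label{sec:impl}

Along with the state, we store a table $R(e,u,v)$ for $e\in E\cup\{\bot\}$ and $u,v\in V$. It records whether $u$ and $v$ are connected in $F\setminus\{e\}$, where $\bot$ is not an edge. Initially $R(e,u,v)$ holds exactly when $u=v$.

\begin{lemma}\label{lem:impl}
A phase, including the update of $R$, uses $O(\log n)$ random bits and $O(\log\log n)$ time.
\end{lemma}

\begin{proof}
Every $z_e$ is a multiple of $\eta4^{-J}/B$ in $[0,1]$. It therefore fits in a word, and levels take constant time.

\emph{Reading the forest.} Paths in a forest are unique. So, for any $D\subseteq E$, the vertices $u$ and $v$ are connected in $F\setminus D$ exactly when $R(e,u,v)$ holds for all $e\in D\cup\{\bot\}$. This gives the components of $F$, of $F_j$ and of $F^-$ in constant time. We name each component by its least vertex.

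An edge $e$ lies above $v$ exactly when $R(e,v,r)$ fails, where $r$ is the root of $v$. The parent edge of $v$ is the incident edge that lies above it. A vertex $u$ is an ancestor of $v$ if it is the root of $v$ or its parent edge lies above $v$; this includes $u=v$. Finally, $u$ precedes $v$ in preorder if it is a proper ancestor of $v$, or if there are siblings $u'<v'$ that are ancestors of $u$ and $v$ respectively. All these relations take constant time, and so do the tops and the open $j$-trees.

\emph{The exchange step.} Given these relations, the step takes constant time and $O(\log n)$ random bits. A path in the new forest contains at most two added edges, since these form stars. Hence the new entry $R(e,u,v)$ holds exactly when $u$ and $v$ can be joined using at most two added edges other than $e$ and at most three paths of $F^-\setminus\{e\}$. This is a fixed formula in the old table.

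\emph{Forming the groups.} The successor of each end in its list is found in constant time. Join two ends if they are at distance at most three in a list, and compute a maximal independent set by Proposition~\ref{prop:mis}. Consecutive chosen ends are at distance between $4$ and $7$. At most three ends precede the first chosen end of a list, and at most three follow the last.

Cut each list just before every chosen end other than the first and the last. A list with at most two chosen ends becomes one group of at most $14$ ends. Every other list is cut into groups of between $4$ and $11$ ends.

\emph{The push step.} Theorem~\ref{thm:circ} supplies all the $g_j$ from one seed. For $f\in F_j$, the at most $26$ ends in Lemma~\ref{lem:lift} are those that lie in $S_f$ while some end of their group does not. They are extracted by $26$ minimum computations. Adding the $J$ levels takes $O(\log J)=O(\log\log n)$ time.
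\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:random}}\label{sec:finish}

Both algorithms compute the initial state in $O(\log n)$ time and then run
\[
T:=\Bigl\lceil\frac2\kappa\ln\frac n\delta\Bigr\rceil=O(\log n\log\log n)
\]
phases. Let $\Psi_i$ be the potential after $i$ phases, and note that $\Psi_0\le n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=2$. By Lemma~\ref{lem:impl}, a phase has polynomially many outcomes, and we compute all of them in parallel. For each outcome, we round every term $\sqrt{s_e}$ of its potential up to $O(\log n)$ bits, with relative error at most $1/n$. This is possible because nonzero slacks are at least $n^{-O(1)}$. Proposition~\ref{prop:sum} then overestimates the potential by a factor of at most $(1+1/n)(1+1/\log n)\le1+\kappa/2$. We continue from an outcome with the least estimate.

Some outcome is at least as good as the average. By Lemma~\ref{lem:phase},
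\[
\Psi_{i+1}\le\Bigl(1+\frac\kappa2\Bigr)\bigl((1-\kappa)\Psi_i+\kappa\delta\bigr)
\le\Bigl(1-\frac\kappa2\Bigr)\Psi_i+2\kappa\delta.
\]
Therefore $\Psi_T\le(1-\kappa/2)^Tn+4\delta\le5\delta\le1/n$, and Lemma~\ref{lem:end} gives a rounding. Each phase takes $O(\log\log n)$ time, for a total of $O(\log n\,(\log\log n)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take $c=\lceil a\rceil+2$, and run the phases with fresh random bits. Check in $O(\log n)$ time whether $\lfloor x\rfloor+\bar z$ is a rounding of $x$. If so, output it. Otherwise output the rounding given by Theorem~\ref{thm:main}.

Lemma~\ref{lem:phase} gives $\E\Psi_T\le(1-\kappa)^Tn+\delta\le2\delta$. By Markov's inequality, $\Pr[\Psi_T>1/n]\le2n\delta$. Outside this event, Lemma~\ref{lem:end} shows that the check succeeds and that $|\bar z_e-z_e|\le\Psi_T+\delta$. In all cases, $y_e-\lfloor x_e\rfloor$ and $z_e$ lie in $[0,1]$. Hence
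\[
\E\bigl|y_e-\lfloor x_e\rfloor-z_e\bigr|\le2n\delta+3\delta.
\]
By Lemma~\ref{lem:push}, the expectation of the final $z_e$ is its initial value, which is within $\delta$ of $x_e-\lfloor x_e\rfloor$. So $|\E y_e-x_e|\le(2n+4)\delta\le n^{-a}$.
\end{proof}

\subsection{Corollaries: matchings, factors, and costs}\label{sec:cor}

Every algorithm in this subsection takes $O(\log n\,(\log\log n)^2)$ time.

\begin{corollary}[Bipartite rounding]\label{cor:bip}
Given a bipartite multigraph with rational edge weights, one can deterministically round every weight to its floor or ceiling so that every vertex total, and the overall total, also becomes its floor or ceiling.
\end{corollary}

\begin{proof}
Direct the edges from left to right. Add a source with an edge to every left vertex, and a sink with an edge from every right vertex, each carrying the total at that vertex. Add an edge from the sink to the source that carries the overall total. This is a circulation of polynomial length, computable in $O(\log n)$ time. Apply Theorem~\ref{thm:main}.
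\end{proof}

In particular, one can find a permutation in the support of any rational doubly stochastic matrix. The case $r=1$ of the next corollary is the upper bound of Theorem~\ref{thm:matching}.

\begin{corollary}[Factors]
For integers $1\le r\le d$, one can deterministically find a spanning $r$-regular subgraph of a $d$-regular bipartite multigraph, and a spanning $2r$-regular subgraph of any $2d$-regular multigraph.
\end{corollary}

\begin{proof}
For the first assertion, apply Corollary~\ref{cor:bip} to the constant weight $r/d$. For the second, direct the edges arbitrarily. The constant vector $1/2$ is a fractional flow because all degrees are even. Round it, and reverse the edges that receive the value one. Every vertex now has in-degree and out-degree $d$. Splitting each vertex into an out-copy and an in-copy gives a $d$-regular bipartite multigraph, to which the first assertion applies.
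\end{proof}

\begin{corollary}[Costs]
Given integer costs $w_e$ with $|w_e|\le n^{O(1)}$, a randomised algorithm finds a rounding $y$ with $w\cdot y\le\lceil w\cdot x\rceil$, with probability at least $1-\exp(-n/2)$.
\end{corollary}

\begin{proof}
Put $M=\sum_e|w_e|$, and use Theorem~\ref{thm:random} with $Mn^{-a}\le1/2$. The variable $w\cdot(y-x)$ is at least $-M$ and has mean at most $1/2$. It is therefore less than one with probability at least $1/(2M+2)$. In that event, the integer $w\cdot y$ is at most $\lceil w\cdot x\rceil$. Run $n(M+1)$ independent copies in parallel and return the cheapest result.
\end{proof}

\section{A Lower Bound for Degree Two}\label{sec:lb}

Beame and H\aa stad \cite{BH89} proved that the parity of $k$ bits needs $\Omega(\log k/\log\log k)$ time on a CRCW PRAM with polynomially many processors, even a non-uniform one. The bound extends to algorithms with success probability $2/3$. Indeed, run $O(k)$ independent copies and compare the numbers of the two answers by Proposition~\ref{prop:sum}. This adds $O(\log\log k)$ time and makes the error smaller than $2^{-k}$, so one choice of the random bits works for every input.

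\begin{proof}[Lower-bound part of Theorem~\ref{thm:matching}]
Let $b_1,\ldots,b_k$ be bits, with $k$ even. Take vertices $u$, $u'$, and $v_i^\sigma$ for $0\le i\le k$ and $\sigma\in\{0,1\}$. For both values of $\sigma$, insert the edges
\[
u\,v_0^\sigma,\qquad v_{i-1}^\sigma\,v_i^{\sigma\oplus b_i}\quad(1\le i\le k),\qquad v_k^\sigma\,u'.
\]
This graph is built in constant time. It is $2$-regular, and alternate layers form a bipartition. Deleting $u$ and $u'$ leaves two paths of $k+1$ vertices each.

Suppose a perfect matching contains $u\,v_0^\sigma$. The path starting at $v_0^{1\oplus\sigma}$ has an odd number of vertices, none of them matched to $u$. Its last vertex must therefore be matched to $u'$. That vertex is $v_k^{1\oplus\sigma\oplus b_1\oplus\cdots\oplus b_k}$, so the partners of $u$ and $u'$ reveal the parity in constant time. The graph has length $n=k^{\Theta(1)}$, which completes the proof.
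\end{proof}

\paragraph*{The remaining gap.}
The two bounds in Theorem~\ref{thm:matching} differ by a factor of $(\log\log n)^3$. We do not know whether time $O(\log n)$ is possible, or whether nearly logarithmic time can be combined with a nearly linear number of processors.

\begin{thebibliography}{CGGRT26}
\small

\bibitem[ABI86]{ABI86} N.~Alon, L.~Babai, and A.~Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms}, 7(4), 1986.

\bibitem[Ban10]{Ban10} N.~Bansal. Constructive algorithms for discrepancy minimization. In \emph{FOCS}, 2010.

\bibitem[BH89]{BH89} P.~Beame and J.~H\aa stad. Optimal bounds for decision problems on the CRCW PRAM. \emph{J. ACM}, 36(3), 1989.

\bibitem[CGGRT26]{CGGRT26} A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, and T.~Thierauf. Bipartite matching is in NC. Preprint, 2026.

\bibitem[CGP+18]{CGP18} T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani, and J.~Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. In \emph{FOCS}, 2018.

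\bibitem[Coh95]{Coh95} E.~Cohen. Approximate max-flow on small depth networks. \emph{SIAM J. Comput.}, 24(3), 1995.

\bibitem[COS01]{COS01} R.~Cole, K.~Ost, and S.~Schirra. Edge-coloring bipartite multigraphs in $O(E\log D)$ time. \emph{Combinatorica}, 21(1), 2001.

\bibitem[CSV84]{CSV84} A.~K. Chandra, L.~Stockmeyer, and U.~Vishkin. Constant depth reducibility. \emph{SIAM J. Comput.}, 13(2), 1984.

\bibitem[dVW+26]{dV26} T.~de Vos, L.~Wennmann, M.~Baumecker, Y.~Maus, and F.~Schager. Distributed Santa Claus via global rounding. arXiv:2604.27983, 2026.

\bibitem[Gab76]{Gab76} H.~N. Gabow. Using Euler partitions to edge color bipartite multigraphs. \emph{Int. J. Comput. Inf. Sci.}, 5(4), 1976.

\bibitem[GKK13]{GKK13} A.~Goel, M.~Kapralov, and S.~Khanna. Perfect matchings in $O(n\log n)$ time in regular bipartite graphs. \emph{SIAM J. Comput.}, 42(3), 2013.

\bibitem[GKPS06]{GKPS06} R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan. Dependent rounding and its applications to approximation algorithms. \emph{J. ACM}, 53(3), 2006.

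\bibitem[GPS88]{GPS88} A.~V. Goldberg, S.~A. Plotkin, and G.~E. Shannon. Parallel symmetry-breaking in sparse graphs. \emph{SIAM J. Discrete Math.}, 1(4), 1988.

\bibitem[GZ95]{GZ95} T.~Goldberg and U.~Zwick. Optimal deterministic approximate parallel prefix sums and their applications. In \emph{ISTCS}, 1995.

\bibitem[HAB02]{HAB02} W.~Hesse, E.~Allender, and D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. Syst. Sci.}, 65(4), 2002.

\bibitem[KP15]{KP15} D.~Kang and J.~Payor. Flow rounding. arXiv:1507.08139, 2015.

\bibitem[KS26]{KS26} S.~Kopparty and S.~Saraf. On the CGGRT criterion for detecting bipartite perfect matchings in NC. arXiv:2607.15554, 2026.

\bibitem[Law80]{Law80} G.~F. Lawler. A self-avoiding random walk. \emph{Duke Math. J.}, 47(3), 1980.

\bibitem[LM15]{LM15} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44(5), 2015.

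\bibitem[LPV81]{LPV81} G.~F. Lev, N.~Pippenger, and L.~G. Valiant. A fast parallel algorithm for routing in permutation networks. \emph{IEEE Trans. Comput.}, C-30(2), 1981.

\bibitem[LSY19]{LSY19} Y.~P. Liu, S.~Sachdeva, and Z.~Yu. Short cycles via low-diameter decompositions. In \emph{SODA}, 2019.

\bibitem[Lub86]{Lub86} M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J. Comput.}, 15(4), 1986.

\bibitem[MVV87]{MVV87} K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7(1), 1987.

\bibitem[PI97]{PI97} S.~Patnaik and N.~Immerman. Dyn-FO: A parallel, dynamic complexity class. \emph{J. Comput. Syst. Sci.}, 55(2), 1997.

\bibitem[PY19]{PY19} M.~Parter and E.~Yogev. Low congestion cycle covers and their applications. In \emph{SODA}, 2019.

\bibitem[SV84]{SV84} L.~Stockmeyer and U.~Vishkin. Simulation of parallel random access machines by circuits. \emph{SIAM J. Comput.}, 13(2), 1984.

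\bibitem[SW96]{SW96} R.~Sharan and A.~Wigderson. A new NC algorithm for perfect matching in bipartite cubic graphs. In \emph{ISTCS}, 1996.

\bibitem[Wil96]{Wil96} D.~B. Wilson. Generating random spanning trees more quickly than the cover time. In \emph{STOC}, 1996.

\end{thebibliography}

\end{document}
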